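# DESCENT OF GERBES FROM THE GROTHENDIECK MANIFOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a complex reductive group, and let $H$ be a group which agrees with $G$ up to centre. Brylinski attached to a Weyl-invariant bilinear form $b$ an $H$-equivariant holomorphic gerbe on the Grothendieck manifold of $G$. His main theorem asserts that this gerbe descends to $G$, essentially uniquely, when $b$ is even on coroots.

We give a short proof in which the gerbe on $G$ is obtained from its curvature. The periods are computed on solid tori, and the pull-back is identified on a single Borel subgroup. This yields the exact condition for descent. It is Brylinski's condition when $H=G$, or when the derived group of $G$ is simply connected. In general it is stronger, and the theorem as printed fails for $SL(2)\to PGL(2)$.

## 0. Introduction

A line bundle with connection can be produced from a closed 2-form with integer periods, and the form determines it up to a flat bundle. The same principle holds for gerbes, one degree higher [Br1]. We apply it to the descent theorem of [Br2].

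That theorem concerns the manifold $\tilde G$ of pairs consisting of an element of $G$ and a Borel subgroup containing it. A bilinear form $b$ defines a cup-product gerbe $\tilde{\mathcal C}_b$ on $\tilde G$. Theorem 2 of [Br2] says that it descends along $q:\tilde G\to G$ if $b$ is invariant under the Weyl group $W$ and
$$b(\check\alpha,\check\alpha)\ \text{ is even for every coroot }\check\alpha. \tag{EV}$$
The proof there starts over the regular semisimple set and extends the gerbe three times. It crosses divisors by a reduction to rank one, codimension 2 by hypercohomology with supports, and codimension 3 by a Hartogs theorem for gerbes.

Most later constructions concern compact simple groups. Meinrenken [Me] glues central extensions of centralizers in the simply connected case. Gawędzki and Reis [G-R] pass to the quotients by solving a cocycle equation type by type, and Krepski [Kr] makes their gerbes equivariant. Behrend, Xu and Zhang [B-X-Z], and recently Ni and Qi [N-Q], use the central extension of the loop group. For $SU(n)$, Becker, Murray and Stevenson [B-M-S] identify the pull-back under the Weyl map with a cup-product gerbe. Holomorphic multiplicative gerbes are constructed in [Up] and [Te]. We know of no second proof of the descent theorem in the generality of [Br2].

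Our existence proof has three steps, the same for all groups. We write down the curvature which the gerbe on $G$ should have. We compute its periods by one application of Stokes' formula. Finally we restrict it to a Borel subgroup, where it becomes exactly the curvature of $\tilde{\mathcal C}_b$. No gerbe has to be glued or extended, and neither loop groups nor the classification of root systems are used.

The statement in [Br2] needs two amendments, explained in §6.

1. Condition (EV) is not always sufficient when $H\ne G$, so the theorem cannot be proved as printed. We prove descent under a condition (EV\*) which is also necessary. Thus every case in which a descent exists is covered.
2. The argument of [Br2, §3] does not in general specify a $W$-equivariant structure on $\tilde{\mathcal C}_b$. Here such a structure is part of the conclusion, and uniqueness means that it determines the gerbe on $G$.

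Several ingredients are borrowed. For $H=G$, the forms in §3 come from [We], [G-H-J-W] and [A-M-M]. Their use as the curvature of an equivariant gerbe is due to [B-X-Z], which is the closest earlier work in method. For simple groups, the integrality condition for the 3-form was found by Felder, Gawędzki and Kupiainen [F-G-K]; see also [To]. Studying degree 3 classes through $G\to G/T$ is classical, and [B-D] contains an algebraic counterpart. Theorem B is applied to gerbes on reductive groups in [Up] and [Te].

Sections 1 and 2 fix the definitions. Section 3 contains the computation. Existence is proved in §4 and uniqueness in §5, where the theorem is stated.

## 1. Equivariant gerbes and their curvature

Let a complex Lie group $H$ act holomorphically on a complex manifold $M$, and let $M_\bullet=H^\bullet\times M$ be the associated simplicial manifold. Its cohomology with constant coefficients is $H^*_H(M)$. All forms will be holomorphic. Put
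$$\mathrm{Ger}_H(M)=\mathbb H^2(M_\bullet,\ \mathcal O^*\to\Omega^1),$$
where $\mathcal O^*$ is in degree 0 and the differential is $(2\pi i)^{-1}d\log$. Čech cocycles for this group are the data of $H$-equivariant holomorphic gerbes with 0-connection, and coboundaries are equivalences. We write the tensor product additively. The exponential sequence gives the Dixmier–Douady class in $H^3_H(M,\mathbb Z)$.

The Appendix of [Br2] requires connections only in the direction of $M$. This replaces $\Omega^1$ by its quotient $\Omega^1_{\rm rel}$, the sheaf of forms relative to $M_\bullet\to H^\bullet$. We call the resulting group $\mathrm{Ger}^{\rm rel}_H(M)$. Our theorem is about this group. We prove existence in $\mathrm{Ger}$, which maps to it.

By the Poincaré lemma, $\mathcal O^*\to\Omega^1\to\Omega^2\to\cdots$ is a resolution of $\mathbb C^*$. Its subcomplex $\Omega^{\ge2}$ gives a natural exact sequence
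$$\mathbb H^2(M_\bullet,\Omega^{\ge2})\xrightarrow{e}H^2_H(M,\mathbb C^*)\to \mathrm{Ger}_H(M)\xrightarrow{\rm curv}\mathbb H^3(M_\bullet,\Omega^{\ge2})\xrightarrow{e}H^3_H(M,\mathbb C^*). \tag{1}$$
Here $e$ takes the de Rham class and applies $\exp(2\pi i\,\cdot)$. The de Rham class of $\mathrm{curv}\,\mathcal C$ is, up to a universal sign, the complex image of the Dixmier–Douady class of $\mathcal C$.

A 3-form $\nu$ on $M$ and a 2-form $\omega$ on $H\times M$ define a class in $\mathbb H^3(M_\bullet,\Omega^{\ge2})$ when
$$d\nu=0,\qquad d\omega(h,x)=\nu(x)-\nu(hx),\qquad \omega(hk,x)=\omega(h,kx)+\omega(k,x). \tag{2}$$
The arguments denote pull-backs. For instance, $\nu(hx)$ is the pull-back of $\nu$ under the action map.

We need the standard invariance of these groups under induction.

**Lemma 1.** *Let $P\subset H$ be a closed complex subgroup acting on a complex manifold $F$. Restriction identifies the sequence (1) for $(H,\,H\times^PF)$ with that for $(P,F)$.*

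**Proof.** Let $H\times P$ act on $H\times F$ by $(h,p)(k,x)=(hkp^{-1},px)$. The bisimplicial manifold $H^\bullet\times P^\bullet\times(H\times F)$ maps to $H^\bullet\times(H\times^PF)$ and to $P^\bullet\times F$. Over each term of either target it is the Čech nerve of a principal bundle. Such bundles have local sections, so both maps induce isomorphisms on cohomology with coefficients in $\mathcal O^*$, $\Omega^j$ or a constant sheaf. The second map has the section given by $x\mapsto(1,x)$ and $p\mapsto(p,p)$. Its composite with the first map is the inclusion. ∎

## 2. The gerbe on the Grothendieck manifold

From now on, $f:H\to G$ is a homomorphism of connected complex reductive groups with central kernel, such that $G=Z(G)f(H)$. It induces an isogeny $H'\to G'$ of derived groups. The group $H$ acts on $G$ by ${}^hg=f(h)gf(h)^{-1}$.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Then $S=f^{-1}(T)$ is a maximal torus of $H$, and $P=f^{-1}(B)$ is a Borel subgroup. We regard the coroot lattice $Q$ as a sublattice of both cocharacter lattices $X_*(S)$ and $X_*(T)$. Characters of $S$ and $T$ extend uniquely to $P$ and $B$. We write $\epsilon$ for the constant map with value $1$, from $G$ to $G$ or from $B$ to $B$. It is equivariant.

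Since $H/P=G/B$, the Grothendieck manifold is
$$\tilde G=H\times^PB,\qquad q[h,x]={}^hx .$$
By Lemma 1, $\mathrm{Ger}_H(\tilde G)=\mathrm{Ger}_P(B)$, and $q^*$ is restriction from $(H,G)$ to $(P,B)$. The map $q$ is proper. Over the set $G^{\rm reg}$ of regular semisimple elements it is a Galois covering with group $W$. Hence $q_*q^*=|W|$ in ordinary and in equivariant cohomology.

Let $b=\sum_j\chi_j\otimes\zeta_j\in X^*(S)\otimes X^*(T)$ be $W$-invariant. We also view it as a bilinear form on $X_*(S)\times X_*(T)$.

Deligne [De] attaches to invertible holomorphic functions $u,v$ a line bundle with connection $(u,v)$. It is multiplicative in each variable and has curvature $(2\pi i)^{-1}d\log u\wedge d\log v$. Suppose that $v$ is invariant, and let $u$ run through a Čech cocycle for an equivariant line bundle $L$. The bundles $(u,v)$ then form an equivariant gerbe with 0-connection, the cup product $(L,v)$. The gerbe of [Br2] is
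$$\tilde{\mathcal C}_b=\sum_j\,(L(\chi_j),\zeta_j)\in\mathrm{Ger}_H(\tilde G).$$
Here $L(\chi)$ is the pull-back of the homogeneous line bundle on $H/P$ defined by $\chi$, and $\zeta[h,x]=\zeta(x)$.

On $B$ the bundle $L(\chi)$ is trivial, with $P$ acting through $\chi$. Thus $\tilde{\mathcal C}_b$ becomes the trivial gerbe on $B$, made equivariant by the line bundle $\bigotimes_j(\chi_j,\zeta_j)$ on $P\times B$. Since $\zeta_j(1)=1$, we have on $(P,B)$
$$\epsilon^*\tilde{\mathcal C}_b=0,\qquad \mathrm{curv}\,\tilde{\mathcal C}_b=(0,\omega_0),\qquad \omega_0=\frac1{(2\pi i)^2}\sum_jd\log\chi_j\wedge d\log\zeta_j. \tag{3}$$
Other sign conventions replace $b$ by $-b$, which affects none of the results.

A *descent* of $\tilde{\mathcal C}_b$ is an $H$-equivariant holomorphic gerbe with 0-connection $\mathcal C$ on $G$, together with an equivalence $q^*\mathcal C\simeq\tilde{\mathcal C}_b$ of such objects. A descent makes the restriction of $\tilde{\mathcal C}_b$ to $q^{-1}(G^{\rm reg})$ into an $H\times W$-equivariant gerbe. Its quotient by $W$ is $\mathcal C|_{G^{\rm reg}}$. We call this the induced *$W$-structure*.

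## 3. The curvature on $G$ and its periods

Extend $b$ to the Lie algebras $\mathfrak s=X_*(S)\otimes\mathbb C$ and $\mathfrak t=X_*(T)\otimes\mathbb C$. Each is the sum of a trivial $W$-module and the Cartan subalgebras of the simple factors. The latter are non-trivial, irreducible and pairwise non-isomorphic. By Schur's lemma, $b$ is a combination of Killing forms plus a pairing between the centres. So we can write
$$b(\sigma,\tau)=\langle f\sigma,\tau\rangle+b_z(\sigma,\tau),$$
where $\langle\ ,\ \rangle$ is an invariant symmetric form on $\mathfrak g$, and $b_z$ is a pairing of $\mathfrak h/\mathfrak h'$ with $\mathfrak g/\mathfrak g'$. In particular $b(\mu,\lambda)=\langle\mu,\lambda\rangle$ for $\mu\in Q$.

Put $\theta_x=x^{-1}dx$, $\bar\theta_x=dx\,x^{-1}$ and $c=(2\pi i)^{-2}$. Define
$$\nu=\frac c{12}\langle\theta,[\theta,\theta]\rangle,\qquad \rho(x,y)=\frac c2\langle\theta_x,\bar\theta_y\rangle .$$
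The form $\nu$ is bi-invariant, hence closed. We have the Polyakov–Wiegmann identities
$$\nu(xy)=\nu(x)+\nu(y)-d\rho(x,y), \tag{4}$$
$$\rho(x,y)+\rho(xy,z)=\rho(y,z)+\rho(x,yz). \tag{5}$$
To check them, substitute $\theta_{xy}=\mathrm{Ad}_y^{-1}(\theta_x+\bar\theta_y)$ and $\bar\theta_{yz}=\bar\theta_y+\mathrm{Ad}_y\bar\theta_z$, and use $d\theta=-\frac12[\theta,\theta]$ and $d\bar\theta=\frac12[\bar\theta,\bar\theta]$.

Omitting $f$ inside $\rho$, define on $H\times G$
$$\omega(h,g)=\rho(h,g)-\rho({}^hg,h)+c\,b_z(\theta_h,\theta_g).$$

**Lemma 2.** *The pair $(\nu,\omega)$ satisfies (2). Its class $\gamma\in\mathbb H^3(G_\bullet,\Omega^{\ge2})$ satisfies*
$$\epsilon^*\gamma=0,\qquad q^*\gamma=\mathrm{curv}\,\tilde{\mathcal C}_b .$$

**Proof.** The term in $b_z$ is closed, additive in $h$, and depends only on the image of $g$ in $G/G'$. We may therefore ignore it in checking (2). The formula for $d\omega$ follows by applying (4) to both sides of $h\cdot g={}^hg\cdot h$. The last formula in (2) is the alternating sum of (5) for the triples
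$$(h,k,g),\qquad(h,{}^kg,k),\qquad({}^{hk}g,h,k).$$
Also $\omega(h,1)=0$, so $\epsilon^*\gamma=0$.

The nilradical $[\mathfrak b,\mathfrak b]$ is orthogonal to $\mathfrak b$. Hence $\nu$ vanishes on $B$, and the restriction of $\omega$ to $P\times B$ is pulled back from $S\times T$. There it equals
$$\tfrac c2\langle\theta_s,\theta_t\rangle-\tfrac c2\langle\theta_t,\theta_s\rangle+c\,b_z(\theta_s,\theta_t)=c\,b(\theta_s,\theta_t)=\omega_0 .$$
Now compare with (3). ∎

To compute periods we use three classical facts. The group $\pi_2$ of a Lie group vanishes, and $\pi_1(G)=X_*(T)/Q$ [B-tD, Chap. V]. The space $G/T$ is homotopy equivalent to $G/B$, whose Bruhat cells have even real dimension. Homology is taken with integer coefficients.

**Lemma 3.** *Let $F\to E\to Y$ be a fibre bundle with $F$ connected, $Y$ simply connected and $H_3(Y)=0$. There is a natural surjection $H_2(Y)\otimes H_1(F)\to H_3(E,F)$.*

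**Proof.** Consider the Serre spectral sequence $H_i(Y,\mathrm{pt};H_j(F))\Rightarrow H_{i+j}(E,F)$. The columns $i=0,1$ vanish, and so does the term $(3,0)$. The required map is the edge map from the term $(2,1)$. ∎

The condition for descent will be
$$b(\mu,\lambda)\ \text{ is even whenever }\lambda\in X_*(T),\ \mu\in Q,\text{ and }\mu\text{ is an integer multiple of }\lambda. \tag{EV*}$$

**Proposition 1.** *The following are equivalent:*

(a) *$b$ satisfies* (EV\*);

(b) *$\nu$ has integer periods on $G$;*

(c) *$\gamma$ has integer periods on the Borel space $E=\mathrm EH\times^HG$.*

**Proof.** Apply Lemma 3 to $T\to G\to G/T$, where $H_2(G/T)=\pi_2(G/T)=Q$. We get a surjection $Q\otimes X_*(T)\to H_3(G,T)$.

To describe it, extend the loop $\mu\in Q$ to a smooth map $a$ from the unit disc $D$ to $G$. This gives the sphere $D/\partial D\to G/T$ of class $\mu$, and trivializes the bundle over $D$. By naturality, the image of $\mu\otimes\lambda$ is the solid torus
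$$D\times S^1\to G,\qquad (y,z)\mapsto a(y)\lambda(z).$$
Its boundary is $\mu\wedge\lambda\in\Lambda^2X_*(T)=H_2(T)$. So the classes which come from $H_3(G)$ are exactly the images of those $\tau\in Q\otimes X_*(T)$ which are symmetric as elements of $X_*(T)^{\otimes2}$.

Since $\nu$ vanishes on $T$, it can be integrated over relative classes. The 3-forms $\nu(a(y))$ and $\nu(\lambda(z))$ vanish for reasons of dimension. By (4) and Stokes' formula,
$$\int_{D\times S^1}\nu\big(a(y)\lambda(z)\big)=-\int_{S^1\times S^1}\rho\big(\mu(y),\lambda(z)\big)=-\tfrac12\,b(\mu,\lambda).$$
Thus (b) says that $b(\tau)$ is even for every symmetric $\tau\in Q\otimes X_*(T)$. Taking $\tau=\mu\otimes\lambda$, with $\mu$ a multiple of $\lambda$, gives (a).

Conversely, choose a basis $(e_i)$ of $X_*(T)$ such that $Q=\bigoplus n_i\mathbb Ze_i$ with $n_i\ge0$. If $\tau=\sum a_{ij}e_i\otimes e_j$ lies in $Q\otimes X_*(T)$, then each $a_{ij}e_i$ lies in $Q$. If $\tau$ is also symmetric, the symmetry of $\langle\ ,\ \rangle$ gives
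$$b(\tau)=\sum_ib(a_{ii}e_i,e_i)+2\sum_{i<j}b(a_{ij}e_i,e_j).$$
This is even under (a). So (a) and (b) are equivalent.

Clearly (c) implies (b). For the converse, apply Lemma 3 to $G\to E\to\mathrm BH$. The base is simply connected and $\pi_3(\mathrm BH)=\pi_2(H)=0$. The Hurewicz map is onto in degree 3 for a simply connected space, so $H_3(\mathrm BH)=0$. Hence $H_3(E,G)$ is a quotient of $\pi_1(H)\otimes\pi_1(G)$.

Now consider the map of bundles $\mathrm BS\times T\to E$. The maps $\pi_1(S)\to\pi_1(H)$ and $\pi_1(T)\to\pi_1(G)$ are onto. By naturality, the subgroup $H_2(\mathrm BS)\otimes H_1(T)$ of $H_3(\mathrm BS\times T)$ maps onto $H_3(E,G)$. So $H_3(E)$ is generated by the images of $H_3(G)$ and $H_3(\mathrm BS\times T)$. The periods on the first are integers by (b). Those on the second are integers because, by Lemma 2, $\gamma$ restricts there to the curvature of a gerbe. ∎

## 4. Descent to $G$: existence

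**Proposition 2.** *The gerbe $\tilde{\mathcal C}_b$ has a descent if and only if $b$ satisfies* (EV\*).

**Proof.** Assume (EV\*). By Proposition 1, $e(\gamma)$ vanishes in $H^3_H(G,\mathbb C^*)=\mathrm{Hom}(H_3(E),\mathbb C^*)$. By (1), there is $\mathcal C\in\mathrm{Ger}_H(G)$ with curvature $\gamma$. Since $\epsilon^*\gamma=0$, we may replace $\mathcal C$ by $\mathcal C-\epsilon^*\mathcal C$ and assume that $\epsilon^*\mathcal C=0$.

Put $\mathcal E=q^*\mathcal C-\tilde{\mathcal C}_b\in\mathrm{Ger}_P(B)$. Its curvature is zero by Lemma 2. So it is the image of a class
$$u\in H^2_P(B,\mathbb C^*)=H^2(\mathrm BS\times T,\mathbb C^*)=H^2(\mathrm BS,\mathbb C^*)\oplus H^2(T,\mathbb C^*).$$
By (3) we have $\epsilon^*\mathcal E=0$, so we may replace $u$ by $u-\epsilon^*u$. Then $u$ lies in the second summand. That is, it is pulled back under the $P$-invariant projection $B\to T$.

The group $H_2(T)$ is free, and $H^2(T,\mathbb C)$ is spanned by the forms $d\log\zeta\wedge d\log\zeta'$ with $\zeta,\zeta'\in X^*(T)$. Every class in $H^2(T,\mathbb C^*)$ is therefore in the image of $e$. The same then holds for $u$, and (1) gives $\mathcal E=0$. Thus $\mathcal C$ is a descent.

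Conversely, let $\delta\in H^3(G,\mathbb Z)$ be the Dixmier–Douady class of a descent. By Lemma 2, $q^*\delta=\pm q^*[\nu]$ in $H^3(\tilde G,\mathbb C)$. Since $q^*$ is injective over $\mathbb C$, the form $\nu$ has integer periods. Proposition 1 gives (EV\*). ∎

## 5. Descent to $G$: uniqueness

Choose maximal compact subgroups $K\subset G$ and $K_H\subset H$ with $f(K_H)\subset K$, such that $T\cap K$ and $S_c=S\cap K_H$ are maximal tori.

**Lemma 4.** *The Dixmier–Douady class $\mathrm{Ger}^{\rm rel}_H(G)\to H^3_H(G,\mathbb Z)$ is injective.*

**Proof.** By the exponential sequence, it suffices to show that $\mathcal O$ and $\Omega^1_{\rm rel}$ have no higher cohomology on $G_\bullet$. Each $H^n\times G$ is Stein. By Cartan's Theorem B, this cohomology is computed by holomorphic group cochains of $H$ with values in $\mathcal O(G)$ or $\Omega^1(G)$.

Give $K_H$ the Haar measure of mass 1. For $\varphi$ holomorphic on $H$, the integral $\int_{K_H}\varphi(hk)\,dk$ is holomorphic in $h$ and constant on $K_H$, hence constant on $H$. So the usual averaging argument applies. Given an $n$-cocycle $\varphi$ with $n>0$, put
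$$\psi(h_1,\dots,h_{n-1})=\int_{K_H}\varphi(h_1,\dots,h_{n-1},k)\,dk .$$
Integrating the cocycle identity in its last variable shows that the coboundary of $\psi$ is $(-1)^n\varphi$. ∎

The next lemma uses two classical facts about $K^{\rm reg}=K\cap G^{\rm reg}$ [B-tD, Chap. V]. First, its complement in $K$ has codimension at least 3. Second, let $Z$ be the connected centre of $K$, and let $A$ be an open alcove in the Lie algebra of $T\cap[K,K]$. Then
$$K_H/S_c\times Z\times A\to K^{\rm reg},\qquad(k,z,a)\mapsto{}^k(z\exp a)$$
is a finite covering.

**Lemma 5.** *A torsion class $\delta\in H^3_H(G,\mathbb Z)$ which vanishes on $G^{\rm reg}$ is zero.*

**Proof.** Being torsion, $\delta$ is the Bockstein of a class $u\in H^2_H(G,\mathbb C^*)$. On $G^{\rm reg}$ we have $u=\exp(2\pi iv)$ for some $v\in H^2_H(G^{\rm reg},\mathbb C)$. Fix $t\in\exp A$. The finite covering above shows that restriction
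$$H^2_{K_H}(K^{\rm reg},\mathbb C)\to H^2_{S_c}(Zt,\mathbb C)=H^2(\mathrm BS,\mathbb C)\oplus H^2(Zt,\mathbb C)$$
is injective. Let $(v_1,v_2)$ be the image of $v$.

The class $v_1$ is the restriction of $v$ to the $S$-fixed point $t$. It does not change when $t$ moves in the connected set $T\cap G^{\rm reg}$. Conjugating by the normalizer of $S$, we see that it is $W$-invariant. So it comes from $H^2(\mathrm BH,\mathbb C)$. The class $v_2$ comes from $H^2(G/G',\mathbb C)$, because $Zt\to G/G'$ induces an isomorphism on complex cohomology.

Hence some $v'\in H^2_H(G,\mathbb C)$ agrees with $v$ on $K^{\rm reg}$. Dividing $u$ by $\exp(2\pi iv')$ does not change $\delta$, and makes $u$ trivial on $K^{\rm reg}$. By general position the pair $(K,K^{\rm reg})$ is 2-connected, and so is the pair of Borel spaces. Thus $H^2_H(G,\mathbb C^*)=H^2_{K_H}(K,\mathbb C^*)$ injects into $H^2_{K_H}(K^{\rm reg},\mathbb C^*)$. So $u$ is trivial and $\delta=0$. ∎

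We can now state the descent theorem.

**Theorem.** *Let $f:H\to G$ be a homomorphism of connected complex reductive groups with central kernel, such that $G=Z(G)f(H)$. Let $b\in X^*(S)\otimes X^*(T)$ be $W$-invariant.*

(1) *The gerbe $\tilde{\mathcal C}_b$ descends to an $H$-equivariant holomorphic gerbe with 0-connection on $G$ if and only if $b$ satisfies* (EV\*).

(2) *If two descents induce equivalent $W$-structures, they are equivalent as $H$-equivariant holomorphic gerbes with 0-connection. If $G'$ is simply connected, this holds for any two descents.*

**Proof.** Part (1) is Proposition 2. For (2), let $\delta\in H^3_H(G,\mathbb Z)$ be the difference of the classes of two descents. Then $|W|\delta=q_*q^*\delta=0$. By Lemma 4 it is enough to show that $\delta=0$. If the $W$-structures are equivalent, so are their quotients on $G^{\rm reg}$, and Lemma 5 applies.

Now suppose that $G'$ is simply connected. Then so is $H'$, and the groups $H_2(G)$ and $H_2(E,G)=\pi_1(H)$ are free. We saw in the proof of Proposition 1 that $H_3(E)\to H_3(E,G)$ is onto. So the sequence $0\to H_2(G)\to H_2(E)\to H_2(E,G)$ is exact, and $H_2(E)$ is free. Thus $H^3_H(G,\mathbb Z)$ has no torsion, and $\delta=0$. ∎

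## 6. Discussion of the hypotheses

**Proposition 3.** *Condition* (EV\*) *implies* (EV). *The converse holds if the kernel of $H'\to G'$ has odd order. In particular it holds if $H=G$, or if $G'$ is simply connected.*

**Proof.** For the first assertion take $\mu=\lambda=\check\alpha$.

Assume (EV), and let $m$ be the order of the kernel. Since $b$ is symmetric on $Q$, the integer $b(\mu,\mu)$ is even for all $\mu\in Q$. Let $\mu=n\lambda$ with $n\neq0$. If $n$ is odd, the equality $n\,b(\mu,\lambda)=b(\mu,\mu)$ shows that $b(\mu,\lambda)$ is even.

Suppose that $n$ is even. The cocharacter $\lambda$ takes values in $G'$, so $m\lambda$ lifts to a cocharacter $\lambda'$ of $S\cap H'$. We have $m\mu=n\lambda'$. Hence $m\,b(\mu,\lambda)=n\,b(\lambda',\lambda)$ is even. As $m$ is odd, $b(\mu,\lambda)$ is even. ∎

Here is a counterexample to Theorem 2 of [Br2] as printed. Take $H=SL(2,\mathbb C)$, $G=PGL(2,\mathbb C)$ and $b=\varpi\otimes\alpha$, where $\varpi$ is the fundamental weight and $\alpha$ the positive root. This tensor is $W$-invariant, and $b(\check\alpha,\check\alpha)=2$, so (EV) holds. But $\check\alpha/2\in X_*(T)$ and $b(\check\alpha,\check\alpha/2)=1$, so (EV\*) fails.

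The failure of descent can also be seen directly. The characters $\varpi$ and $\alpha$ generate $X^*(S)$ and $X^*(T)$. So the class of $\tilde{\mathcal C}_b$ generates $H^3(\tilde G,\mathbb Z)=H^3(S^2\times S^1,\mathbb Z)$. Up to homotopy, $q$ is the map $S^2\times S^1\to SO(3)$ which sends an axis and an angle to the corresponding rotation. This map has degree $\pm2$, so the generator is not a pull-back.

Finally we return to the $W$-structure. In [Br2, §3] it is deduced from isomorphisms $w^*L(\chi)\simeq L(w^{-1}\chi)$ over $G/T$. These depend on a lift of $w$ to the normalizer of $S$, and they need not compose correctly. For $SL(2,\mathbb C)$, every lift of the reflection has square $-1$, which acts by $-1$ on $L(\varpi)$. This is why we obtain the $W$-structure from the descent instead of prescribing it. We do not assert that every $W$-structure comes from a descent.

## References

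[A-M-M] A. Alekseev, A. Malkin and E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. **48** (1998), 445–495.

[B-D] J.-L. Brylinski and P. Deligne, *Central extensions of reductive groups by $K_2$*, Publ. Math. IHES **94** (2001), 5–85.

[B-M-S] K. E. Becker, M. K. Murray and D. Stevenson, *The Weyl map and bundle gerbes*, arXiv:1910.07173.

[Br1] J.-L. Brylinski, *Loop Spaces, Characteristic Classes and Geometric Quantization*, Progress in Math. **107**, Birkhäuser (1993).

[Br2] J.-L. Brylinski, *Gerbes on complex reductive Lie groups*, arXiv:math/0002158.

[B-tD] T. Bröcker and T. tom Dieck, *Representations of Compact Lie Groups*, Graduate Texts in Math. **98**, Springer (1985).

[B-X-Z] K. Behrend, P. Xu and B. Zhang, *Equivariant gerbes over compact simple Lie groups*, arXiv:math/0306183.

[De] P. Deligne, *Le symbole modéré*, Publ. Math. IHES **73** (1991), 147–181.

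[F-G-K] G. Felder, K. Gawędzki and A. Kupiainen, *Spectra of Wess–Zumino–Witten models with arbitrary simple groups*, Comm. Math. Phys. **117** (1988), 127–158.

[G-H-J-W] K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. **89** (1997), 377–412.

[G-R] K. Gawędzki and N. Reis, *Basic gerbe over non simply connected compact groups*, J. Geom. Phys. **50** (2004), 28–55.

[Kr] D. Krepski, *Basic equivariant gerbes on non-simply connected compact simple Lie groups*, arXiv:1712.08294.

[Me] E. Meinrenken, *The basic gerbe over a compact simple Lie group*, arXiv:math/0209194.

[N-Q] D. Ni and K. Qi, *An explicit construction of $\mathbb S^1$-gerbes over the stack $[G/G]$*, arXiv:2601.05183.

[Te] R. Tellez-Dominguez, *Chern correspondence for higher principal bundles*, arXiv:2310.12738.

[To] V. Toledano Laredo, *Positive energy representations of the loop groups of non-simply connected Lie groups*, Comm. Math. Phys. **207** (1999), 307–339.

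[Up] M. Upmeier, *The canonical 2-gerbe of a holomorphic vector bundle*, arXiv:1601.04819.

[We] A. Weinstein, *The symplectic structure on moduli space*, in The Floer Memorial Volume, Progress in Math. **133**, Birkhäuser (1995), 627–635.
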